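\documentclass[10pt]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\Mat}{\mathrm{Mat}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theorem*}{Theorem}

\title{Uncomputability of the interleaving distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The interleaving distance is the basic metric on multiparameter persistence modules. We show that estimating it, however roughly, is equivalent to solving arbitrary polynomial equations over the coefficient field. Given a system of equations and an integer $c$, we construct two finitely presented two-parameter modules whose distance is $1$ if the system is solvable and at least $c$ if it is not. Combined with the recent negative solution of Hilbert's tenth problem over $\Q$, this shows that no algorithm approximates the interleaving distance of rational persistence modules within any constant factor, and that no uniformly equivalent metric is computable. A second construction shows that the exact distance is uncomputable already for sums of rectangles in the plane, where Bjerkevik's stability theorem gives an efficient $3$-approximation. It also shows that over every field, including $\F_2$, the largest distance below the interleaving distance that is unchanged by taking multiples of the modules is uncomputable.
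\end{abstract}

\section{Introduction}

Persistent homology turns a space filtered by $n$ real parameters into a diagram of vector spaces indexed by $\R^n$, called a \emph{persistence module}. Modules are compared with the \emph{interleaving distance} $d_I$. Over $\Q$ and the fields $\F_p$, this is the largest distance that is stable under perturbation of the filtration \cite{lesnick}, so it is the standard against which other distances are measured. For $n=1$ it is easy to compute: a module decomposes into intervals, and $d_I$ equals the \emph{bottleneck distance} $d_B$ between the collections of intervals.

For $n\geq 2$, one would be content with a computable quantity that stays within a constant factor of $d_I$. Bjerkevik \cite{bjerkevik} found one for modules that decompose into rectangles, by proving that they satisfy $d_I\leq d_B\leq (2n-1)d_I$. The last section of that paper turns to the question of how well $d_I$ can be approximated beyond this class.

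Two things are known in general. Lesnick \cite{thesis} reduced the existence of an interleaving to a system of quadratic equations over the coefficient field, and raised the question of how hard these particular systems are \cite[Section 1.3]{lesnick}. Bjerkevik, Botnan and Kerber \cite{bbk}, building on \cite{bb}, proved that over a finite field it is NP-hard to approximate $d_I$ within a factor smaller than $3$. Their result concerns running time. It leaves open whether $d_I$ can be computed at all over $\Q$, and whether a larger error would make the algebraic difficulty disappear.

Our main result is that the systems arising from interleavings are as hard as arbitrary polynomial systems, and that no constant error helps. This is Theorem \ref{main}:

\begin{theorem*}
Let $k$ be a field, $F$ a finite system of polynomial equations over $k$, and $c\geq 2$ an integer. One can construct finitely presented $\R^2$-modules $M$ and $N$, presented in a square of side $9c$, such that $d_I(M,N)=1$ if $F$ has a solution in $k$, and $d_I(M,N)\geq c$ otherwise.
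\end{theorem*}

It follows that $d_I$ can be approximated within some constant factor if and only if it can be computed exactly, and that this happens if and only if Hilbert's tenth problem is decidable over $k$. That problem is undecidable over $\F_q(t)$ \cite{pheidas,videla}, and it was recently shown to be undecidable over $\Q$ \cite{openai}. Thus \emph{no algorithm approximates the interleaving distance of rational two-parameter modules within any constant factor}. Even for modules presented in the unit square, no algorithm tells distance at most $\epsilon$ from distance at least $1/9$, however small $\epsilon>0$ is.

The difficulty in proving the theorem is that a $c$-interleaving has far more freedom than a $1$-interleaving. Morphisms can be composed and added, and this usually repairs whatever equation was meant to fail. We arrange for interleavings to be units in an algebra built from a free associative algebra, with the size of the interleaving measured by the degree of the unit. We then show that a unit of \emph{any} degree contains a solution of $F$. The solution is found by choosing one basis adapted to two filtrations, and this can be done without extending the field.

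Our second result, Theorem \ref{rect}, concerns the modules of \cite{bjerkevik}.

\begin{theorem*}
Let $F$ be a finite system of polynomial equations with integer coefficients in noncommuting variables. One can construct an integer $r$ and rectangle decomposable $\R^2$-modules $M$ and $N$ such that, over every field $k$ and for every $m\geq 1$, the modules $M^m$ and $N^m$ are $r$-interleaved if and only if $F$ has a solution in $m\times m$ matrices over $k$.
\end{theorem*}

So in a class where a bipartite matching determines $d_I$ up to a factor of $3$, the exact value over $\Q$ is uncomputable. Letting $m$ vary gives an undecidability result that holds over finite fields as well.

Several ingredients are classical. The proof of the first theorem uses Higman's linearization of matrices over a free algebra \cite{higman,cohn}, the encoding of operators by subspaces \cite{gp}, and the placement of subspaces along an antichain in the plane \cite{cz}. The second uses the description of interleavings by inverse matrices with prescribed zeros from \cite{bjerkevik,bb,bbk}, together with a von Staudt encoding of arithmetic by incidences. Closely related encodings appear in work on low-rank matrix completion \cite{peeters,shitov} and on matroids represented by matrices \cite{kpy}. Our two theorems do not depend on \cite{openai}, which is at present a preprint; only their consequences for $k=\Q$ do.

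We derive the consequences in Section \ref{consequences} and prove the theorems in Section \ref{encoding}. Section \ref{examples} contains two examples, and Section \ref{relation} returns to the stability of barcodes.

\section{Persistence modules, interleavings, and equations}

Fix a field $k$. We order $\R^n$ coordinatewise, and when a real number is added to a point, it is added to every coordinate.

\begin{definition}
An \textbf{$\R^n$-module} is a functor $M$ from the poset $\R^n$ to finite dimensional vector spaces over $k$. For $\delta\geq 0$, its \textbf{shift} $M(\delta)$ is given by $M(\delta)_z=M_{z+\delta}$. We write $\phi_{M,\delta}\colon M\to M(\delta)$ for the morphism formed by the internal maps, and $M^m$ for the direct sum of $m$ copies of $M$.
\end{definition}

\begin{definition}
A \textbf{$\delta$-interleaving} between $M$ and $N$ is a pair of morphisms $f\colon M\to N(\delta)$ and $g\colon N\to M(\delta)$ with $g(\delta)f=\phi_{M,2\delta}$ and $f(\delta)g=\phi_{N,2\delta}$. The \textbf{interleaving distance} $d_I(M,N)$ is the infimum of the $\delta$ for which one exists.
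\end{definition}

A \emph{rectangle} $R\subset\R^2$ is a product of two nonempty real intervals. The module $\mathbb I^R$ is $k$ on $R$ and $0$ elsewhere, with identity maps inside $R$. A module is \emph{rectangle decomposable} if it is a direct sum of such modules. All our sums are finite.

A finitely presented module is given to an algorithm as a matrix over $k$ whose rows and columns, the generators and relations, are labelled by points of $\Q^2$. It is \emph{presented in} a set if all the labels lie in that set. Over $\Q$, every such module is the first homology of a finite bifiltered complex: clear denominators, take a wedge of circles indexed by the generators, and attach a disc for each relation. Our results therefore apply to persistent homology computed from finite input.

An algorithm \emph{$c$-approximates} $d_I$ if it always returns a number in $[d_I,c\,d_I]$. When discussing algorithms, we assume that $k$ is a computable field. \emph{Hilbert's tenth problem over $k$} is to decide whether a finite system of polynomial equations with coefficients in $k$ has a solution in $k$. We use the following three results.

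\begin{theorem}[\cite{thesis}, see also {\cite[Section 1.3]{lesnick}}]
\label{quadratic}
From finite presentations of $M$ and $N$ one can compute a finite set containing $d_I(M,N)$. For each rational $\delta\geq0$ one can also compute a system of quadratic equations that is solvable in $k$ if and only if $M$ and $N$ are $\delta$-interleaved.
\end{theorem}

\begin{theorem}
\label{h10}
Hilbert's tenth problem is undecidable over $\F_q(t)$ for every prime power $q$ \textup{\cite{pheidas,videla}}, and over $\Q$ \textup{\cite{openai}}.
\end{theorem}

\begin{theorem}[Bridson and Wilton \cite{bw}]
\label{profinite}
No algorithm decides whether a finitely presented group has a nontrivial finite quotient.
\end{theorem}

\section{Consequences for computation}
\label{consequences}

In this section we assume Theorems \ref{main} and \ref{rect}.

\subsection{Infinite fields}

Two pseudometrics are \emph{uniformly equivalent} if the identity map is uniformly continuous in both directions. This includes Lipschitz and H\"older equivalence. We call a pseudometric \emph{computable} if it can be evaluated to any prescribed accuracy.

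\begin{corollary}
\label{dichotomy}
If Hilbert's tenth problem over $k$ is decidable, then $d_I$ is computable for finitely presented $\R^2$-modules. If it is undecidable, in particular if $k$ is $\Q$ or $\F_q(t)$, then the following hold for these modules.
\begin{enumerate}
\item For no $\epsilon\in(0,1/9)$ is there an algorithm that distinguishes $d_I\leq\epsilon$ from $d_I\geq 1/9$, even for modules presented in the unit square.
\item No algorithm approximates $d_I$ within a constant factor. More generally, none does so within a factor $h(D)$, where $D$ is the largest pointwise dimension of the two modules and $h$ is a computable integer valued function with $h(D)=o(\log D)$.
\item No computable pseudometric is uniformly equivalent to $d_I$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{quadratic}, by testing a value of $\delta$ between each pair of consecutive candidates and one beyond the last finite candidate.

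For (1), apply Theorem \ref{main} with $1/(9c)\leq\epsilon$, then translate and scale the plane by $1/(9c)$. The distance becomes $1/(9c)$ if $F$ is solvable and at least $1/9$ otherwise.

For (2), fix $F$. The dimension $D=D(c)$ in Theorem \ref{main} tends to infinity with $c$, and $\log D(c)=O(c)$. We can therefore search for a $c$ with $h(D(c))<c$. For this $c$, the output of the algorithm is smaller than $c$ exactly when $F$ is solvable.

For (3), let $d$ be such a pseudometric. Choose a rational $\eta>0$ such that $d<\eta$ implies $d_I<1/9$. Then choose $\epsilon\in(0,1/9)$ such that $d_I\leq\epsilon$ implies $d\leq\eta/2$. Evaluating $d$ with error less than $\eta/4$ contradicts (1).
\end{proof}

For fixed $c$, the construction in Theorem \ref{main} takes polynomial time. So where the equations are decidable, approximating $d_I$ within any constant still inherits their complexity. For instance, it is $\exists\R$-hard over $\R$.

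Taking $m=1$ in Theorem \ref{rect} gives the next statement.

\begin{corollary}
\label{rectQ}
Over $\Q$, no algorithm computes $d_I$ for rectangle decomposable $\R^2$-modules whose rectangles are bounded and have integer corners.
\end{corollary}

\subsection{Arbitrary fields}

Over a finite field, $d_I$ can be computed by exhaustive search. Undecidability reappears as soon as we disregard a common multiplicity, as many distances in use do. For example, the matching distance does not change when $M$ and $N$ are replaced by $M^m$ and $N^m$. Define
\[
d_I^\infty(M,N)=\inf_{m\geq1}d_I(M^m,N^m).
\]
Interleavings can be added, so $d_I(M^{mm'},N^{mm'})\leq d_I(M^m,N^m)$. Hence $d_I^\infty$ satisfies the triangle inequality, and it is the largest pseudometric $d\leq d_I$ with $d(M^m,N^m)=d(M,N)$ for all $m$.

\begin{corollary}
\label{stable}
Over every field $k$, no algorithm computes $d_I^\infty$ for rectangle decomposable $\R^2$-modules whose rectangles are bounded and have integer corners.
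\end{corollary}

\begin{proof}
Let $\Gamma$ be a finitely presented group with generators $g_1,\dots,g_s$. Let $F$ consist of equations saying that each $g_i$ has a two-sided inverse, the relations of $\Gamma$, and the equation
\begin{equation}
\label{nontrivial}
\sum_{i=1}^s\big(a_i(g_i-1)b_i+a_i'(g_i-1)b_i'\big)=1
\end{equation}
in new variables $a_i,b_i,a_i',b_i'$.

A solution in matrices over $k$ is a representation of $\Gamma$, which is nontrivial by \eqref{nontrivial}. Finitely generated linear groups are residually finite \cite{malcev}, so $\Gamma$ has a nontrivial finite quotient.

Conversely, take the regular representation of a finite quotient of order $m>1$. Some $g_i$ permutes the basis without fixed points, so $g_i-1$ has rank at least $m/2$. The identity is a sum of two matrices of rank at most $\lceil m/2\rceil$, and each of them has the form $a(g_i-1)b$. This solves \eqref{nontrivial}.

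By Theorem \ref{rect}, $d_I^\infty(M,N)\leq r$ if $\Gamma$ has a nontrivial finite quotient, and $d_I^\infty(M,N)\geq r+1$ otherwise. Now apply Theorem \ref{profinite}.
\end{proof}

\section{Encoding equations as interleavings}
\label{encoding}

\subsection{Finitely presented modules}

\begin{theorem}
\label{main}
From a finite system $F$ of polynomial equations over $k$ and an integer $c\geq2$, one can construct finitely presented $\R^2$-modules $M$ and $N$, presented in the integer points of $[0,7c]\times[-7c,2c]$, such that
\begin{itemize}
\item $d_I(M,N)=1$ if $F$ has a solution in $k$,
\item $c\leq d_I(M,N)\leq 2c$ if it does not.
\end{itemize}
The construction commutes with extension of the field, and for fixed $c$ it takes polynomial time. For fixed $F$, the largest pointwise dimension $D(c)$ of $M$ and $N$ satisfies $c\leq D(c)\leq 2^{O(c)}$.
\end{theorem}

The proof has three steps. We first rewrite $F$ as a bilinear system and use it to define a graded algebra $\Lambda$. Next we build modules whose morphisms are elements of $\Lambda$, so that an interleaving is a unit whose linear term is constrained to be nonzero. Finally, Lemma \ref{units} extracts a solution of $F$ from such a unit. That lemma is the heart of the matter, and we prove it last.

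By introducing variables for intermediate products, we may assume that $F$ consists of polynomials of degree at most $2$ in $x_1,\dots,x_n$, with $n\geq 1$. Put $x_0=1$ and $d=n+1$, and index the rows and columns of $d\times d$ matrices by $0,\dots,n$. Write each polynomial as $\sum_{i,j}\gamma_{ij}x_ix_j$ and record the matrix $(\gamma_{ij})$. For $1\leq i\leq n$, record also the matrix of the bilinear form $q_0p_i-q_ip_0$. Call the recorded matrices $G_1,\dots,G_g$.

\begin{lemma}
\label{bilinear}
$F$ has a solution in $k$ if and only if there are a column $p$ and a row $q$ of length $d$ over $k$ with $p_0q_0\neq0$ and $qG_lp=0$ for all $l$.
\end{lemma}

\begin{proof}
Given a solution, take $q=p^{\mathsf T}=(1,x_1,\dots,x_n)$. Conversely, scale $p$ and $q$ so that $p_0=q_0=1$. The forms $q_0p_i-q_ip_0$ force $q=p^{\mathsf T}$, and the other forms then say that $(p_1,\dots,p_n)$ solves $F$.
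\end{proof}

Let $A=k\langle z_1,\dots,z_g\rangle$ be the free associative algebra, and put
\[
G=G_1z_1+\dots+G_gz_g\in\Mat_d(A).
\]
For $Y\in\Mat_d(A)$, let $Y(0)\in\Mat_d(k)$ be its constant term. We give $\Lambda=k\oplus\Mat_d(A)$ the associative product
\begin{equation}
\label{product}
(\lambda,Y)(\lambda',Y')=(\lambda\lambda',\ \lambda Y'+\lambda'Y+YGY').
\end{equation}
Its identity is $1=(1,0)$. Let $k$ have degree $0$, and let $(0,Y)$ have degree $j+1$ when the entries of $Y$ are homogeneous of degree $j$. Since $G$ is linear, this makes $\Lambda$ a graded algebra.

For $u=(\lambda,Y)$, define $\varepsilon(u)=\lambda$ and $\theta(u)=Y(0)_{00}$. These linear functionals vanish in degrees at least $2$. The term $YGY'$ has no constant term, so
\begin{equation}
\label{derivation}
\varepsilon(uv)=\varepsilon(u)\varepsilon(v),\qquad \theta(uv)=\varepsilon(u)\theta(v)+\theta(u)\varepsilon(v).
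\end{equation}

If $qG_lp=0$ for all $l$, then $(1,pq)$ is a unit with inverse $(1,-pq)$. The next lemma says that in degree $1$, these units account for all the others.

\begin{lemma}
\label{units}
If $(1,Y)$ is a unit of $\Lambda$, then $Y(0)$ is a sum of matrices $pq$, where $p$ is a column and $q$ is a row over $k$ with $qG_lp=0$ for all $l$.
\end{lemma}

Before proving this, we construct the modules and deduce the theorem. Let $\Lb$ be the quotient of $\Lambda$ by the elements of degree greater than $2c$. It has dimension
\[
e=1+d^2(1+g+\dots+g^{2c-1}).
\]
Choose a basis $b_1,\dots,b_e$ of $\Lb$, and define four operators on $V=\Lb^{\,e}$ by
\begin{align*}
T_1(v_1,\dots,v_e)&=(v_1,\dots,v_e), & T_2(v_1,\dots,v_e)&=(0,v_1,\dots,v_{e-1}),\\
T_3(v_1,\dots,v_e)&=(v_2,\dots,v_e,0), & T_4(v_1,\dots,v_e)&=(v_1b_1,\dots,v_eb_e).
\end{align*}
Put $E=V\oplus V$. Let $W_1,\dots,W_4\subset E$ be the graphs of $T_1,\dots,T_4$, and let $W_5=V\oplus0$ and $W_6=0\oplus V$. For $u\in\Lb$, let $\psi_u\colon E\to E$ multiply each of the $2e$ coordinates by $u$ on the left.

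\begin{lemma}
\label{commutant}
The linear maps $E\to E$ that send each of $W_1,\dots,W_6$ into itself are exactly the maps $\psi_u$.
\end{lemma}

\begin{proof}
Each $\psi_u$ has this property. Conversely, a map preserving $W_5$, $W_6$ and $W_1$ has the form $\psi\oplus\psi$. It preserves $W_2,W_3,W_4$ exactly when $\psi$ commutes with $T_2,T_3,T_4$.

The operator $1-T_2T_3$ is the projection to the first coordinate. Thus $T_2$ and $T_3$ generate all the $e\times e$ scalar matrices, and $\psi$ applies a single linear map $\chi\colon\Lb\to\Lb$ to every coordinate. Commuting with $T_4$ means that $\chi(vb_i)=\chi(v)b_i$ for all $v$ and $i$. Taking $v=1$ shows that $\chi$ is left multiplication by $\chi(1)$.
\end{proof}

One more subspace will distinguish $M$ from $N$. For $\tau\in\{0,1\}$, let
\[
U^\tau=\{v\in\Lb\mid\theta(v)=\tau\varepsilon(v)\},\qquad W_7^\tau=(U^\tau)^e\oplus0.
\]
For $i\leq6$, put $W_i^\tau=W_i$. If $v\in U^\tau$, then \eqref{derivation} gives
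\[
\theta(uv)-\tau'\varepsilon(uv)=\big(\theta(u)-(\tau'-\tau)\varepsilon(u)\big)\varepsilon(v).
\]
Since $U^\tau$ contains an element with $\varepsilon(v)=1$, we get
\begin{equation}
\label{twist}
\psi_u(W_7^\tau)\subset W_7^{\tau'}\iff\theta(u)=(\tau'-\tau)\varepsilon(u).
\end{equation}
For $j\geq 0$, let $E_j\subset E$ consist of the vectors whose coordinates all have degree at most $j$. Thus $E_j=E$ for $j\geq2c$.

We now place $W_i^\tau$ at the point $a_i=(ic,-ic)$ for $1\leq i\leq7$, and $E_j$ at the point $(j,j)$ for $0\leq j\leq 2c$. Define $M^{(\tau)}$ by
\[
M^{(\tau)}_z=\sum_{a_i\leq z}W_i^\tau+\sum_{(j,j)\leq z}E_j\ \subset\ E,
\]
with inclusions as internal maps, and set $M=M^{(0)}$ and $N=M^{(1)}$.

As generators we take bases of the placed subspaces. As relations we take, at each integer point $z$ of $[0,7c]\times[-7c,2c]$, a basis of the linear dependencies among the generators located at or below $z$. The join of any nonempty set of generator positions is such a point, so this is a presentation. It is computed by linear algebra. The largest pointwise dimension is $2e^2$, and the last two sentences of Theorem \ref{main} follow.

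\begin{lemma}
\label{morphisms}
Let $\delta\geq 0$. If $u\in\Lb$ has degree at most $\delta$ and $\theta(u)=(\tau'-\tau)\varepsilon(u)$, then $\psi_u$ restricts to a morphism $M^{(\tau)}\to M^{(\tau')}(\delta)$. If $\delta<c$, every morphism arises in this way. The morphisms given by $u$ and $v$ form a $\delta$-interleaving if and only if $uv=vu=1$ in $\Lb$.
\end{lemma}

\begin{proof}
Both modules equal $E$ at all points $z\geq(2c,2c)$, and all their internal maps are inclusions. A morphism $M^{(\tau)}\to M^{(\tau')}(\delta)$ is therefore the same as a linear map $\psi\colon E\to E$ with $\psi(M^{(\tau)}_z)\subset M^{(\tau')}_{z+\delta}$ for all $z$. Two such maps form an interleaving exactly when they are mutually inverse. This proves the last claim.

For $u$ as in the statement, $\psi_u$ sends $W_i^\tau$ into $W_i^{\tau'}$ and $E_j$ into $E_{j+\lfloor\delta\rfloor}$. This proves the first claim.

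Now let $\delta<c$. The only placed subspace at or below $a_i+\delta$ is the one at $a_i$, and no $a_i$ lies below $(\delta,\delta)$. Testing the condition on $\psi$ at $z=a_i$ and at $z=(0,0)$ gives
\[
\psi(W_i^\tau)\subset W_i^{\tau'}\quad(1\leq i\leq 7),\qquad \psi(E_0)\subset E_{\lfloor\delta\rfloor}.
\]
By Lemma \ref{commutant}, $\psi=\psi_u$ for some $u$. By \eqref{twist}, $\theta(u)=(\tau'-\tau)\varepsilon(u)$. The last inclusion says that $u$ has degree at most $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $F$ has a solution. Take $p$ and $q$ as in Lemma \ref{bilinear}, scaled so that $p_0q_0=1$. The elements $u=(1,pq)$ and $v=(1,-pq)$ have degree $1$ and satisfy $\theta(u)=1$ and $\theta(v)=-1$. They are mutually inverse by \eqref{product}, because $pqGpq=p(qGp)q=0$. By Lemma \ref{morphisms}, $M$ and $N$ are $1$-interleaved.

For $\delta<1$, a morphism $M\to N(\delta)$ is given by a scalar $u$ with $\varepsilon(u)=\theta(u)=0$, so it is zero. Hence $d_I(M,N)=1$.

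Suppose next that $M$ and $N$ are $\delta$-interleaved for some $\delta<c$. Lemma \ref{morphisms} gives $u,v$ of degree less than $c$ with $uv=vu=1$ in $\Lb$ and $\theta(u)=\varepsilon(u)$. View $u$ and $v$ as elements of $\Lambda$. Their products have degree less than $2c$, so $uv=vu=1$ holds in $\Lambda$ as well.

In particular $\varepsilon(u)\neq0$, and after scaling we have $u=(1,Y)$ with $Y(0)_{00}=1$. In the sum provided by Lemma \ref{units}, some term $pq$ must then have $p_0q_0\neq0$. By Lemma \ref{bilinear}, $F$ has a solution. Thus $d_I(M,N)\geq c$ whenever $F$ has none.

Finally, any $u\in\Lb$ with $\varepsilon(u)=\theta(u)=1$ is invertible in $\Lb$, since $u-1$ is nilpotent. Its inverse $v$ has $\varepsilon(v)=1$ and $\theta(v)=-1$ by \eqref{derivation}. So $d_I(M,N)\leq2c$ in all cases.
\end{proof}

\begin{proof}[Proof of Lemma \ref{units}]
By \eqref{product}, the map $(\lambda,Y)\mapsto\lambda+YG$ is an algebra homomorphism $\Lambda\to\Mat_d(A)$. Hence $1+YG$ is invertible over $A$.

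We first linearize $Y$. Let $X$ be the finite dimensional space of columns in $A^d$ whose entries have degree at most $\deg Y$. Define $k$-linear maps
\[
B\colon k^d\to X,\qquad L_1,\dots,L_g\colon X\to X,\qquad C\colon X\to k^d
\]
as follows. The map $B$ sends $y$ to $Yy$, and $C$ takes the constant term. The coefficient of a word $w$ in $L_l\xi$ is the coefficient of $wz_l$ in $\xi$. Then $CL_{l_1}\cdots L_{l_j}B$ is the coefficient of $z_{l_1}\cdots z_{l_j}$ in $Y$.

Each $L_l$ lowers degree, so all sufficiently long products of the $L_l$ vanish. With $L=\sum_lL_lz_l$, the matrix $1-L$ is therefore invertible over $A$, and
\[
Y=C(1-L)^{-1}B,\qquad Y(0)=CB.
\]

Over any ring, if $1+\beta\alpha$ is invertible, then $1+\alpha\beta$ has the inverse $1-\alpha(1+\beta\alpha)^{-1}\beta$. This holds also for rectangular matrices $\alpha$ and $\beta$. Take $\alpha=(1-L)^{-1}BG$ and $\beta=C$, so that $1+\beta\alpha=1+YG$. We find that
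\[
(1-L)(1+\alpha\beta)=1-L',\qquad\text{where } L'=\sum_lL_l'z_l,\quad L_l'=L_l-BG_lC,
\]
is invertible over $A$.

In noncommutative power series, the inverse of $1-L'$ is $\sum_j(L')^j$. This must be a polynomial, so $(L')^j=0$ for large $j$. The coefficient of $z_{l_1}\cdots z_{l_j}$ in $(L')^j$ is $L'_{l_1}\cdots L'_{l_j}$, because distinct words are linearly independent. Thus all sufficiently long products of the $L_l'$ vanish too.

Let $X_j$ be the sum of the images of all products of $j$ of the $L_l$, with $X_0=X$. Define $X_j'$ in the same way from the $L_l'$. These are two decreasing filtrations of $X$ ending in $0$, and
\[
L_lX_j\subset X_{j+1},\qquad L_l'X_j'\subset X_{j+1}'.
\]
Any two finite filtrations of a finite dimensional vector space admit a common adapted basis; this is the Bruhat decomposition. So there is a $k$-basis $\xi_1,\dots,\xi_s$ of $X$ such that every $X_j$ and every $X_j'$ is spanned by a subset of it. Let $\xi_1^*,\dots,\xi_s^*$ be the dual basis.

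If $j$ is maximal with $\xi_i\in X_j$, then $L_l\xi_i$ lies in $X_{j+1}$, which is spanned by basis vectors other than $\xi_i$. Hence $\xi_i^*L_l\xi_i=0$. The other filtration gives $\xi_i^*L_l'\xi_i=0$ in the same way. Put $p^{(i)}=C\xi_i$ and $q^{(i)}=\xi_i^*B$. Then
\[
q^{(i)}G_l\,p^{(i)}=\xi_i^*(L_l-L_l')\xi_i=0\quad\text{for all $i$ and $l$},\qquad Y(0)=CB=\sum_ip^{(i)}q^{(i)}.\qedhere
\]
\end{proof}

\subsection{Rectangle decomposable modules}

\begin{theorem}
\label{rect}
From a finite system $F$ of polynomial equations with integer coefficients in noncommuting variables, one can construct in polynomial time an integer $r$ and two finite multisets of bounded rectangles in $\R^2$ with integer corners, with the following property. Let $k$ be any field, let $M$ and $N$ be the corresponding rectangle decomposable modules, and let $m\geq1$. Then
\begin{itemize}
\item $M^m$ and $N^m$ are $r$-interleaved if $F$ has a solution in $\Mat_m(k)$,
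\item $d_I(M^m,N^m)\geq r+1$ if it does not.
\end{itemize}
\end{theorem}

The modules now carry no coefficients, so all the arithmetic must be expressed by the vanishing of matrix entries. We do this in Lemma \ref{orthogonal}, and then realize the resulting pattern by rectangles. Write $K=\Mat_m(k)$. Recall that if a product of two square matrices over $k$ is invertible, then so are both factors.

\begin{lemma}
\label{orthogonal}
From $F$ one can construct in polynomial time integers $d\leq r$ and a set $Z$ of ordered pairs of distinct elements of $\{1,\dots,r\}$ with the following properties. At least $r-d$ ordered pairs of distinct elements lie outside $Z$. For all $k$ and $m$, the system $F$ has a solution in $K$ if and only if there are rows $a_1,\dots,a_r$ and columns $b_1,\dots,b_r$ of length $d$ over $K$ with
\begin{equation}
\label{orth}
a_sb_s=1\ \text{ for all }s,\qquad a_sb_t=0\ \text{ for all }(s,t)\in Z.
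\end{equation}
\end{lemma}

\begin{proof}
Move the terms with negative coefficients to the other side of each equation, and introduce a variable for each step in evaluating the two sides. In this way we may assume that $F$ has variables $x_1,\dots,x_n$, the constant $x_0=1$, and only equations of the forms
\[
x_i=x_j,\qquad x_l=x_i+x_j,\qquad x_l=x_ix_j.
\]
(The constant $0$ is a variable $y$ with $x_0=x_0+y$.) By making copies of variables, we may also assume that the indices in each equation are distinct, and that they are nonzero in equations of the third form. Put $d=n+1$, and let $e_i$ and $e_i^*$, for $0\leq i\leq n$, be the standard columns and rows.

We first describe a configuration of \emph{points} and \emph{forms}. Each has a \emph{support} in $\{0,\dots,n\}$ and a \emph{pivot} in its support, and some forms are declared \emph{incident} to some points. A \emph{realization} assigns a column over $K$ to each point and a row to each form. Each must vanish outside its support and have an invertible entry at its pivot, and an incident form and point must have product $0$.

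The configuration has two points $\mathbf 1$ and $x$ with full support and pivot $0$. For all $i\neq j$, it has a form $\omega_{ij}$ with support $\{i,j\}$ and pivot $i$, incident to $\mathbf 1$.

In any realization, $\omega_{0j}\mathbf 1=0$ shows that the $j$-th entry of $\mathbf 1$ is invertible. After a diagonal change of basis, all entries of $\mathbf 1$ equal $1$. Scaling columns on the right and rows on the left, we can also make all pivot entries $1$. Then $\omega_{ij}=e_i^*-e_j^*$ and $x=(1,x_1,\dots,x_n)^{\mathsf T}$ for some $x_i\in K$. For each equation of $F$ we add the following, with new points and forms each time.
\begin{itemize}
\item For $x_i=x_j$, we make $\omega_{ij}$ incident to $x$.
\item For $x_l=x_i+x_j$, we add two points with pivot $l$. One has support $\{l,i\}$ and is incident to $\omega_{li}$, and the other has support $\{l,j\}$ and is incident to $\omega_{lj}$. They must equal $e_l+e_i$ and $e_l+e_j$. We add a form with support $\{i,j,l\}$ and pivot $l$, incident to these two points and to $x$. It must equal $e_l^*-e_i^*-e_j^*$, so its incidence with $x$ is the desired equation.
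\item For $x_l=x_ix_j$, we add a point $y$ with support $\{0,i,j,l\}$ and pivot $0$, incident to $\omega_{0j}$ and $\omega_{il}$. Thus $y_j=1$ and $y_l=y_i$. We add two forms incident to both $x$ and $y$. The first has support $\{0,i\}$ and pivot $i$. It must equal $e_i^*-x_ie_0^*$, which forces $y_i=x_i$. The second has support $\{j,l\}$ and pivot $l$. By its incidence with $y$ it must equal $e_l^*-x_ie_j^*$, so its incidence with $x$ is the desired equation.
\end{itemize}
A realization therefore gives a solution of $F$. Conversely, a solution gives a realization by the formulas just listed.

Now let the index set consist of the \emph{frame} $\{0,\dots,n\}$, the points and the forms, and let $r$ be its size. We put the following pairs in $Z$:
\begin{itemize}
\item all pairs of distinct frame indices;
\item for a point $s$, the pairs $(i,s)$ with $i$ a frame index outside its support, and $(s,i)$ with $i$ a frame index other than its pivot;
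\item for a form $s$, the pairs $(s,i)$ with $i$ a frame index outside its support, and $(i,s)$ with $i$ a frame index other than its pivot;
\item the pairs $(s,t)$ where the form $s$ is incident to the point $t$.
\end{itemize}
If $s$ is a point or a form with pivot $i$, then $(i,s)\notin Z$. This gives $r-d$ pairs outside $Z$.

Suppose that \eqref{orth} holds. The rows and columns of the frame form mutually inverse matrices, so after a change of basis they are $e_i^*$ and $e_i$. For a point $s$, the column $b_s$ vanishes outside the support, and the row $a_s$ vanishes outside the pivot. Then $a_sb_s=1$ makes the pivot entry of $b_s$ invertible. The same holds for forms with rows and columns exchanged. So the columns of the points and the rows of the forms are a realization.

Conversely, take a realization with all pivot entries $1$. Use the standard rows and columns for the frame. Give a point with pivot $i$ the row $e_i^*$, and a form with pivot $i$ the column $e_i$. This satisfies \eqref{orth}. It remains only to renumber the indices as $1,\dots,r$.
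\end{proof}

\begin{proof}[Proof of Theorem \ref{rect}]
Take $d$, $r$ and $Z$ from Lemma \ref{orthogonal}. Call a pair $(s,t)$ \emph{free} if $s\neq t$ and $(s,t)\notin Z$, and let $\nu$ be the number of free pairs. For $p\in[-2r,2r]^4$, put
\[
R(p)=[p_1,\,p_2+10r)\times[p_3,\,p_4+10r).
\]
The rectangles of $M$ are the $R(p)$ for
\begin{itemize}
\item $p=(s,-s,s,-s)$, once for each $s\in\{1,\dots,r\}$;
\item $p=(r,r,-r,-r)$, repeated $d+\nu-r$ times. We call these the \emph{extra} rectangles.
\end{itemize}
The rectangles of $N$ are the $R(q)$ for
\begin{itemize}
\item $q=(0,0,0,0)$, repeated $d$ times. We call these the \emph{central} rectangles;
\item $q=(s+r,\,-s+r,\,t-r,\,-t-r)$, once for each free pair $(s,t)$.
\end{itemize}

Let $\delta<r+1$. All these rectangles contain the point $o=(2r,2r)$, and so do their shifts by $\delta$ and $2\delta$. A morphism between two intersecting rectangle modules is multiplication by one scalar on the intersection \cite[Section 4.1]{bjerkevik}. For a morphism $\mathbb I^{R(p)}\to\mathbb I^{R(q)}(\delta)$, the scalar is arbitrary if $q\leq p+\delta$ and is zero otherwise.

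We evaluate at $o$ and let matrices act on row vectors. A $\delta$-interleaving between $M^m$ and $N^m$ is then the same as a pair of mutually inverse matrices $P$ and $Q$ over $K$ such that
\[
P_{pq}=0\ \text{ unless }q\leq p+\delta,\qquad Q_{qp}=0\ \text{ unless }p\leq q+\delta.
\]
Here $p$ runs over the rectangles of $M$ and $q$ over those of $N$. All coordinates are integers, so a $\delta$-interleaving with $\delta<r+1$ gives an $r$-interleaving. It suffices to treat $\delta=r$.

For $\delta=r$, there is no restriction on entries that involve a central or an extra rectangle. For a free pair $(s,t)$ and $\sigma\in\{1,\dots,r\}$, the first two coordinates show that $P_{\sigma,(s,t)}$ may be nonzero only if $\sigma=s$. The last two show that $Q_{(s,t),\sigma}$ may be nonzero only if $\sigma=t$. The remaining inequalities always hold, so these are all the restrictions.

Given $P$ and $Q$, let $a_s$ be the central part of row $s$ of $P$, and let $b_t$ be the central part of column $t$ of $Q$. Then
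\[
(PQ)_{st}=
\begin{cases}
a_sb_t+P_{s,(s,t)}Q_{(s,t),t}&\text{if $(s,t)$ is free},\\
a_sb_t&\text{otherwise}.
\end{cases}
\]
So $PQ=1$ implies \eqref{orth}, and $F$ has a solution in $K$.

Conversely, suppose that \eqref{orth} holds. Use the $a_s$ and $b_t$ as central parts, and set $P_{s,(s,t)}=1$ and $Q_{(s,t),t}=-a_sb_t$ for each free pair. This defines the $r$ non-extra rows $P_0$ of $P$ and the $r$ non-extra columns $Q_0$ of $Q$, and $P_0Q_0=1$.

We complete the matrices as in \cite{bbk}. Viewed over $k$, the left kernel of $Q_0$ has dimension $(d+\nu-r)m$ and is a complement to the row space of $P_0$. Take a basis of it as the extra rows of $P$. Then $P$ is invertible, and the non-extra columns of $Q=P^{-1}$ are $Q_0$. The extra rows and columns are unrestricted, so $P$ and $Q$ define an $r$-interleaving.
\end{proof}

\section{Counterexamples to invariance under field extension and doubling}
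\label{examples}

By the Noether--Deuring and Krull--Schmidt theorems, isomorphism of finitely presented modules is unaffected by extending the field or by doubling both modules. One might expect $d_I$ to share these properties up to a constant. It was observed in \cite{bb} that $d_I$ can depend on the characteristic. Our construction shows that both expectations fail by an arbitrary factor.

\begin{example}
Apply Theorem \ref{main} over $\Q$ to the equation $x^2=2$. Then
\[
d_I(M,N)\geq c,\qquad d_I(M\otimes\R,N\otimes\R)=1.
\]
More generally, let $k\subset k'$ be any field extension. If every system over $k$ that is solvable in $k'$ is solvable in $k$, then extension of scalars preserves $d_I$ for finitely presented modules, by Theorem \ref{quadratic}. Otherwise, it can shrink $d_I$ by an arbitrarily large factor.
\end{example}

\begin{example}
Let $k$ be any field, and apply Theorem \ref{main} to
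\[
x_1x_1=0,\qquad x_2x_2=0,\qquad x_1x_2+x_2x_1-x_0x_0=0,
\]
reading off the matrices $G_l$ from the products as written. There is no solution in $k$, so $d_I(M,N)\geq c$. There is a solution in $\Mat_2(k)$, with $x_0=1$ and with $x_1,x_2$ the two off-diagonal matrix units.

For $a,b\in\{1,2\}$, let $Y_{ab}$ be the $3\times3$ matrix with $(i,j)$ entry $(x_ix_j)_{ab}$. Since $\sum_{i,j}(G_l)_{ij}x_ix_j=0$ for every $l$, we have $\sum_bY_{ab}GY_{bb'}=0$ for all $a$ and $b'$. So the two $2\times2$ matrices over $\Lambda$ with entries $((x_0)_{ab},\,Y_{ab})$ and $((x_0)_{ab},\,-Y_{ab})$ are mutually inverse. By Lemma \ref{morphisms}, their entries define morphisms $M\to N(1)$ and $N\to M(1)$. Hence $d_I(M^2,N^2)\leq1$.
\end{example}

\section{Relation to the stability of barcodes}
\label{relation}

A stability theorem for barcodes compares $d_I$ with a matching problem that does not involve the field. Our results show how much such a theorem accomplishes. For rectangle decomposable $\R^2$-modules, $d_B$ can be computed in polynomial time \cite{dx}, and \cite{bjerkevik} places $d_I$ in the interval $[d_B/3,d_B]$. By Corollary \ref{rectQ}, no algorithm finds its position in that interval over $\Q$. By Corollary \ref{dichotomy}, no comparable estimate exists for all finitely presented rational modules, whatever computable invariant replaces the barcode and whatever constant replaces $3$. A computable estimate must restrict the class of modules, as \cite{bjerkevik} does, or allow an error that grows with their size.

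Some questions remain. The gap in Theorem \ref{rect} is only $1+1/r$, and we do not know whether any algorithm approximates $d_I$ for planar rectangles over $\Q$ within a factor smaller than $3$. We do not know whether Theorem \ref{main} holds for interval decomposable modules, or how far the factor $o(\log D)$ in Corollary \ref{dichotomy} can be increased. Nor do our methods decide whether the constant $2n-1$ of \cite{bjerkevik} is optimal for $n\geq3$.

\end{document}
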